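\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{cite}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\Code}{\mathcal C}
\newcommand{\Pinf}{P_\infty}
\newcommand{\Os}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\begin{document}

\title{Sub-quadratic Decoding of Algebraic Geometry Codes\\ of Sub-linear Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
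\maketitle

\begin{abstract}
We show that an algebraic geometry code of length $n$ on an arbitrary curve of genus $g\le n$ can be list decoded arbitrarily close to the Johnson radius in $ng^{1+o(1)}$ field operations, up to logarithmic factors and after precomputation.
This is sub-quadratic whenever $g\le n^{1-\delta}$ for some $\delta>0$, and almost quadratic when the genus is linear in $n$.
The best previous bound for arbitrary curves is $\Os(n\gamma^{\omega-1})$, where $\gamma$ is the gonality and $\omega$ is the exponent of matrix multiplication; for long codes over a fixed field it is of order $n^\omega$.
Our algorithm replaces module minimisation over a polynomial ring by an approximate minimisation over the coordinate ring of the curve itself, whose base cases are multilevel Hankel systems.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{his} article asks which algebraic geometry (AG) codes can be decoded in less than quadratic time.
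Nielsen and Beelen \cite{NB} showed that one-point Hermitian codes can.
They wrote the interpolation step of the Guruswami--Sudan algorithm \cite{GS} as the minimisation of an $\Fq[x]$-module, and applied fast polynomial matrix algorithms.
Beelen, Rosenkilde and Solomatov \cite{BRS} carried this method over to all AG codes, and it was refined by Beelen and Neiger \cite{BN} and by Hu, Huang and Ma \cite{HHM}.
For fixed multiplicity and list size, the resulting cost for a code of length $n$ is $\Os(n\gamma^{\omega-1})$.
Here $\gamma$ is the degree of the chosen function $x$, $\omega$ is the exponent of matrix multiplication, and $\Os$ suppresses logarithmic factors.

The method is weakest on the codes for which curves are most needed.
A function of degree $\gamma$ takes each value at most $\gamma$ times, so $\gamma\ge n/(q+1)$ for a code over $\Fq$.
Once the code is long compared with its alphabet, the bound exceeds $n^2$, and over a fixed field it is no better than that of dense linear algebra.

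A second line of work applies Wiedemann's algorithm \cite{Wie} to curves on which functions can be evaluated quickly.
Narayanan and Weidner \cite{NW} obtain decoding exponents approaching $2$ for certain codes on the Garcia--Stichtenoth tower, at a cost in rate.
Couveignes and Gasnier \cite{CG} give a quasi-quadratic unique decoder for codes on unramified abelian covers.
Li \cite{Li} corrects $\tau$ errors in $\Os((\tau+1)n)$ operations on certain $C_{ab}$ curves and Galois towers.
All of these need special curves, and none is sub-quadratic when a constant fraction of the symbols is in error.

We prove a bound which needs no structure on the curve and which involves neither $\gamma$ nor $\omega$.

\begin{theorem}\label{thm:main}
Let $\Code=C_\LL(D,G)$ be an AG code of length $n$ over $\Fq$, from a function field of genus $g$, with $1\le g\le n$ and $0\le m=\deg G<n$.
Let $0<\eps<1$.
After a precomputation depending only on $\Code$ and $\eps$, a Las Vegas algorithm finds all codewords within distance
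\[
  n-\sqrt{nm}-\eps n
\]
of any received word, using an expected number of operations in $\Fq$ bounded by
\[
  \Os\Big(\eps^{-16}\,2^{O(\sqrt{\log 2g})}\,n\,g\Big).
\]
\end{theorem}

Thus all AG codes with $g\le n^{1-\delta}$ are decodable in $\Os(n^{2-\delta+o(1)})$ operations.
For a curve whose gonality is proportional to its genus, the earlier bound is sub-quadratic only for $g$ below $n^{1/(\omega-1)}$.
The theorem gives, for instance, sub-quadratic decoding on every fixed level of the Garcia--Stichtenoth tower, as the field grows.
For linear genus it gives $\Os(n^{2+o(1)})$ on every curve.

We do not reach quasi-linear time, and for linear genus we do not get below quadratic time.
On curves with $\gamma^{\omega-1}\le g$, Hermitian curves among them, module minimisation remains faster.
If $\omega=2$, it would be at least as fast on all curves.

Our approach is to keep the interpolation module as a module of small rank over the ring $\OO$ of functions with a single pole.
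This ring is not Euclidean, so we cannot expect reduced bases.
We settle for independent vectors whose total degree is nearly as small as possible, and we show that this weaker notion survives divide and conquer.
The recursion stops at blocks of about $g$ positions.
There we seek the coefficients among polynomials in a few auxiliary functions, which turns the linear system into a multilevel Hankel system, whatever the curve.
Both approximations increase degrees, but the increase does not grow with the multiplicity, so a multiplicity of size $g^{o(1)}$ absorbs it.

Several ingredients are borrowed.
The recursion has the shape of the order basis algorithms of \cite{BL,GJV}, and compressing large weights is a familiar device in that setting \cite{JNSV}.
Reducing lattices over a large ring, rather than over its Euclidean subring, has a parallel for cyclotomic fields in \cite{KEF}.
Describing a field by monomials in a few generic elements of small height is an idea of Couveignes \cite{Cou}.
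Multiplying a Vandermonde matrix by its transpose to obtain a Hankel matrix goes back at least to \cite{CKL}.
The root-finding step follows \cite{NB,BRS,HHM}.

Section~\ref{sec:codes} introduces the codes and the auxiliary functions.
Section~\ref{sec:min} develops approximate module minimisation, without reference to decoding.
Section~\ref{sec:gs} applies it to the Guruswami--Sudan algorithm and proves Theorem~\ref{thm:main}.
Section~\ref{sec:cmp} compares exponents on an explicit tower, and Section~\ref{sec:concl} concludes.
The power series arithmetic and the precomputed data are described in the appendices.

\section{Algebraic Geometry Codes}\label{sec:codes}

Let $F$ be a function field of genus $g\ge1$ with full constant field $\Fq$, of characteristic $p$.
We use the Riemann--Roch theorem and the Hasse--Weil bound as found in \cite{Sti}.

\begin{definition}
Let $D=P_1+\dots+P_n$ be a sum of distinct rational places, and let $G$ be a divisor with support disjoint from $D$ and of degree $m$, where $0\le m<n$.
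The corresponding AG code is
\[
  \Code=C_\LL(D,G)=\{(f(P_1),\dots,f(P_n))\mid f\in\LL(G)\}.
\]
Its designed distance is $d^\star=n-m$.
\end{definition}

The algorithm has four integer parameters $k,b,s,\ell$, to be chosen in Section~\ref{ssec:param}.
We put
\[
  a=b^k,\qquad e=2k(b-1),\qquad \rho=\ell+1,\qquad c=\tfrac12s(s+1),
\]
and we assume throughout that
\[
  k\ge1,\qquad p\nmid b,\qquad a\ge2g,\qquad e\le s\le\ell .
\]
We divide the places of $D$ into $B=\lceil n/a\rceil$ \emph{blocks} of at most $a$ places each.

We work over the smallest extension $K$ of $\Fq$ with $|K|\ge(na\rho)^C$, where $C$ is a sufficiently large absolute constant.
The notation $\Os$ hides powers of $\log(na\rho q)$, so an operation in $K$ costs $\Os(1)$ operations in $\Fq$.
From now on $F$ denotes the constant field extension to $K$.
The extended code is the $K$-span of $\Code$, and its words with entries in $\Fq$ are exactly those of $\Code$.
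It is therefore enough to list decode the extended code.
By the Hasse--Weil bound there is a rational place $\Pinf$ outside $D$.

\begin{lemma}\label{lem:norm}
After scaling the coordinates by non-zero constants, we may assume that $G=(m+2g)\Pinf-A$, where $A$ is effective of degree $2g$ and its support avoids $D$ and $\Pinf$.
\end{lemma}
\begin{IEEEproof}
The divisor $G'=(m+2g)\Pinf-G$ has degree $2g$, so $\LL(G'-P)$ is a proper subspace of $\LL(G')$ for each rational place $P$.
As $|K|>n+1$, some $h\in\LL(G')$ lies outside these subspaces for $P=P_1,\dots,P_n,\Pinf$.
Put $A=\operatorname{div}(h)+G'$.
Multiplication by $h$ maps $\LL(G)$ onto $\LL((m+2g)\Pinf-A)$, and it scales the $i$th coordinate by $h(P_i)\ne0$.
\end{IEEEproof}

Let $\OO=\bigcup_i\LL(i\Pinf)$, and write $\deg f$ for the pole order of $f\in\OO$ at $\Pinf$, with $\deg0=-\infty$.
It is convenient to measure degrees in units of $a$, so we put
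\[
  \OO_N=\LL(Na\Pinf),\qquad N\in\ZZ .
\]
Every integer $\ge2g$ is a pole order.
Fix $x\in\OO$ of degree $a$; then $[F:K(x)]=a$.
For $0\le i<a$ let $y_i\in\OO$ have the least degree congruent to $i$ modulo $a$.
These functions form a $K[x]$-basis of $\OO$, the \emph{standard basis}, and we store elements of $\OO$ by their coordinates in it.

Since $p\nmid a$, we can scale $x$ so that $x=\pi^{-a}$ for a uniformiser $\pi$ of the completion $K((\pi))$ of $F$ at $\Pinf$.
Let $\Lambda=K[t]/(t^s)$.
For each place $P$ of $D$ fix a local parameter.
Expanding in it gives a $K$-algebra homomorphism $f\mapsto f|_P\in\Lambda$ on the functions regular at $P$.

We can afford to spend about $a$ operations per coefficient on arithmetic in $\OO$, and this is possible on any curve.
The following is proved in Appendix~\ref{app:series}.

\begin{lemma}\label{lem:arith}
Let $f,f'\in\OO_N$ with $N\ge0$. Given the precomputed data of Appendix~\ref{app:pre}:
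\begin{enumerate}
\item For $N'>N$, the series $\pi^{aN}f\bmod\pi^{aN'}$ can be computed in $\Os(a^2N')$ operations.
\item A series given modulo $\pi^{a(N+1)}$ equals $\pi^{aN}f$ for at most one $f\in\OO_N$. In $\Os(a^2(N+1))$ operations we can find this $f$ or decide that there is none.
\item The product $ff'$ can be computed in $\Os(a^2(N+1))$ operations.
\item The expansions $f|_P$ at $n'\ge1$ places of $D$ can be computed in $\Os(a(N+n's^2))$ operations.
\end{enumerate}
\end{lemma}

Products of the $y_i$ have no useful structure in general.
We therefore introduce a second family of $a$ functions, which spans a smaller $K[x]$-module but multiplies like monomials.
For $w_1,\dots,w_k\in F$ write $w^\alpha=w_1^{\alpha_1}\cdots w_k^{\alpha_k}$, and let $\mathcal A=\{0,\dots,b-1\}^k$, so that $|\mathcal A|=a$.

\begin{lemma}\label{lem:monomials}
There are $w_1,\dots,w_k\in\OO_2$ such that
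\begin{enumerate}
\item the $w^\alpha$ with $\alpha\in\mathcal A$ form a basis of $F$ over $K(x)$;
\item for each block $Z$, the matrix $(w^\alpha(P))_{P\in Z,\,\alpha\in\mathcal A}$ has rank $|Z|$.
\end{enumerate}
A uniformly random choice in $\OO_2^k$ has these properties with probability at least $1/2$.
\end{lemma}
\begin{IEEEproof}
We first satisfy each of the $B+1$ requirements separately.
For the first, take $w_i$ of degree $a+b^{i-1}\le2a$.
Then $\deg w^\alpha\equiv\sum_i\alpha_ib^{i-1}\pmod a$, and these residues are distinct.
Hence the $w^\alpha$ are independent over $K[x]$, and there are $a=[F:K(x)]$ of them.

For a block $Z$, take a set $S\subset K$ of size $b$ and an injection $Z\to S^k$.
Since $2a-|Z|\ge2g$, evaluation maps $\OO_2$ onto $K^Z$.
So we can choose the $w_i$ such that $P\mapsto(w_1(P),\dots,w_k(P))$ is this injection.
The rows of our matrix are then distinct rows of the $k$th Kronecker power of an invertible Vandermonde matrix, and they are independent.

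Each requirement is thus implied by the non-vanishing of some non-zero polynomial in the coordinates of $(w_1,\dots,w_k)\in\OO_2^k$.
For the first requirement this polynomial is a coefficient of the determinant of the $w^\alpha$ in the standard basis, and for the others it is a maximal minor.
Each has degree at most $akb$.
Their product has degree at most $(B+1)akb\le|K|/2$, and the Schwartz--Zippel lemma applies.
\end{IEEEproof}

We fix such functions and put
\[
  \WW=\bigoplus_{\alpha\in\mathcal A}K[x]\,w^\alpha\subseteq\OO,\qquad
  \WW_N=\Big\{\sum_{\alpha\in\mathcal A}p_\alpha(x)w^\alpha \Bigm| \text{all $p_\alpha$ have degree at most $N$ in $x$}\Big\}.
\]
Since $w^\alpha\in\OO_e$, we have
\begin{equation}\label{eq:WO}
  \WW_N\subseteq\OO_{N+e}.
\end{equation}
This shift by $e$ is the price of using $\WW$ in place of $\OO$.

\section{Approximate Module Minimisation}\label{sec:min}

A \emph{condition} at a place $P$ of $D$ is a matrix $E_P\in\Lambda^{\rho\times s}$ whose rows generate a $\Lambda$-module of dimension at most $c$ over $K$.
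For a matrix or row vector $U$ over $\OO$ with $\rho$ columns, we write $UE_P$ for $(U|_P)E_P$.
We seek vectors $u\in\OO^\rho$ of small weighted degree with $uE_P=0$ at all places under consideration.
If $U$ is square then $UE_P$ is again a condition, since its rows lie in the row module of $E_P$.

For a weight vector $\sigma\in\ZZ^\rho$ let $|\sigma|$ be the sum of its entries.
Put
\[
  T=\rho(c+1),\qquad H=T+e .
\]
Both are $O(\rho s^2)$.

\begin{definition}\label{def:basis}
Let $I$ be a union of $J$ blocks, with conditions $(E_P)_{P\in I}$, and let $\sigma\in\ZZ^\rho$.
An \emph{approximate basis} for these data is a pair $(U,\sigma')$, with $U\in\OO^{\rho\times\rho}$ of non-zero determinant and $\sigma'\in\ZZ^\rho$, such that
\begin{enumerate}
\item $UE_P=0$ for all $P\in I$;
\item $U_{ij}\in\OO_{\sigma'_i-\sigma_j}$ for all $i,j$;
\item $|\sigma'|\le|\sigma|+c|I|/a+J\rho e$;
\item all entries of $U$ lie in $\OO_{JH}$.
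\end{enumerate}
\end{definition}

The rows of $U$ need not generate the module of solutions.
In the third item, $c|I|/a$ is the increase in degree that the number of linear constraints would predict, and $J\rho e$ is the loss we tolerate.
The goal of this section is the following.

\begin{theorem}\label{thm:min}
For any conditions at all $n$ places and any $\sigma\in\ZZ^\rho$, a randomised algorithm returns an approximate basis with probability at least $1/2$.
Whether or not it succeeds, its output satisfies item 4 of Definition~\ref{def:basis}, and it uses
\[
  \Os\big(3^k\rho^5s^6\,a(n+a)\big)
\]
operations in $K$.
\end{theorem}

\subsection{Solving One Block}

Fix a block $Z$ with conditions $(E_P)_{P\in Z}$.
In this subsection we assume that
\begin{equation}\label{eq:tame}
  \sigma_1=0\qquad\text{and}\qquad 0\le\sigma_{j+1}-\sigma_j\le c+1\quad\text{for }1\le j<\rho .
\end{equation}
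For $\lambda\in\ZZ$ define the $K$-vector space
\[
  V_\lambda=\{u\in\WW_{\lambda-\sigma_1}\times\dots\times\WW_{\lambda-\sigma_\rho}\mid uE_P=0\text{ for all }P\in Z\}.
\]
The next lemma shows that these spaces contain enough short vectors, and that their dimensions reveal where to look.

\begin{lemma}\label{lem:minima}
The function $\lambda\mapsto\dim V_\lambda-\dim V_{\lambda-1}$ is non-decreasing and eventually equals $\rho a$.
For $1\le i\le\rho$, let $\mu_i$ be the least $\lambda$ at which it exceeds $(i-1)a$.
Then $V_{\mu_i}$ spans a space of dimension at least $i$ over $F$.
Moreover,
\begin{equation}\label{eq:minima}
  \sigma_i\le\mu_i\le\sigma_i+c\qquad\text{and}\qquad\sum_{i=1}^\rho(\mu_i-\sigma_i)\le c|Z|/a .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Identify $\WW^\rho$ with $K[x]^{\rho a}$, and give weight $\sigma_j$ to each of the $a$ coordinates of the $j$th component.
The union $V$ of the $V_\lambda$ is a $K[x]$-submodule, and its codimension over $K$ is at most $c|Z|$.
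Hence it is free of rank $\rho a$, and the determinant of any basis has degree at most $c|Z|$ in $x$.

Take a basis $v_1,\dots,v_{\rho a}$ which is row reduced for these weights, with weighted degrees $\lambda_1\le\dots\le\lambda_{\rho a}$.
We use two standard properties of such a basis \cite[Section 6.3]{Kai}.
First, the sum of its weighted degrees is the sum of the weights plus the degree of the determinant, so
\begin{equation}\label{eq:sum}
  \lambda_1+\dots+\lambda_{\rho a}\le a|\sigma|+c|Z| .
\end{equation}
Second, by the predictable degree property, the vectors $x^\nu v_j$ with $0\le\nu\le\lambda-\lambda_j$ form a $K$-basis of $V_\lambda$.
Therefore $\dim V_\lambda-\dim V_{\lambda-1}$ counts the $j$ with $\lambda_j\le\lambda$.
This proves the first claim and shows that $\mu_i=\lambda_{(i-1)a+1}$.

By Lemma~\ref{lem:monomials}, the $v_j$ are independent over $K(x)$ as elements of $F^\rho$.
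The space $V_{\mu_i}$ contains $(i-1)a+1$ of them.
An $F$-subspace of dimension $i-1$ has dimension only $(i-1)a$ over $K(x)$, so the $F$-span of $V_{\mu_i}$ has dimension at least $i$.

If $\lambda<\sigma_i$, the vectors of $V_\lambda$ vanish in components $i,\dots,\rho$, and their $F$-span has dimension less than $i$.
Hence $\mu_i\ge\sigma_i$.
As the $\lambda_j$ are sorted, $a\sum_i\mu_i\le\sum_j\lambda_j$, and \eqref{eq:sum} gives the bound on the sum in \eqref{eq:minima}.
That sum has non-negative terms and $|Z|\le a$, so each term is at most $c$.
\end{IEEEproof}

The reduced basis in this proof is never computed; doing so would bring back matrices of size $\rho a$.
By \eqref{eq:tame} and \eqref{eq:minima} we only need the spaces $V_\lambda$ with $\lambda<T$.
Each is described by at most $M=\rho Ta$ unknowns, and we now show that its equations can be applied quickly.

\begin{lemma}\label{lem:hankel}
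After $\Os(2^k\rho Ts^2a^2)$ operations of preparation, each $V_\lambda$ with $\lambda<T$ is given as the kernel of a matrix over $K$ with at most $M$ rows and at most $M$ columns, which can be multiplied by a vector in $\Os(3^k\rho Ts^2a)$ operations.
\end{lemma}
\begin{IEEEproof}
Write $u_j=\sum_{\nu,\alpha}u_{j\nu\alpha}x^\nu w^\alpha$, with $0\le\nu\le\lambda-\sigma_j$ and $\alpha\in\mathcal A$.
Let $S_l(P)\in\Lambda$ be the $l$th entry of $uE_P$.
By Lemma~\ref{lem:monomials}, the matrix $(w^\beta|_P)_{P\in Z,\beta\in\mathcal A}$ has a maximal square submatrix which is invertible modulo $t$, and hence invertible over $\Lambda$.
So $S_l(P)=0$ for all $P\in Z$ if and only if $\sum_{P\in Z}S_l(P)\,w^\beta|_P=0$ for all $\beta\in\mathcal A$.
Expanding, $u\in V_\lambda$ if and only if
\begin{equation}\label{eq:hankel}
  \sum_{j,\nu}\ \sum_{\alpha\in\mathcal A}u_{j\nu\alpha}\,\eta_{j\nu l}(\alpha+\beta)=0\qquad\text{for all $l$ and all $\beta\in\mathcal A$},
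\end{equation}
where
\[
  \eta_{j\nu l}(\zeta)=\sum_{P\in Z}(E_P)_{jl}\cdot(x^\nu w^\zeta)|_P\in\Lambda,\qquad \zeta\in\{0,\dots,2b-2\}^k .
\]
These are $sa$ equations over $\Lambda$, that is, $s^2a\le M$ equations over $K$.

There are at most $\rho Ts$ triples $(j,\nu,l)$ and at most $2^ka$ exponents $\zeta$.
Each $\eta_{j\nu l}(\zeta)$ is a sum of at most $a$ products in $\Lambda$, which gives the cost of preparation.

Now fix a triple, and let $\mathbf b=(b-1,\dots,b-1)$.
The inner sum in \eqref{eq:hankel} is the coefficient of $X^{\mathbf b+\beta}$ in
\[
  \Big(\sum_\alpha u_{j\nu\alpha}X^{\mathbf b-\alpha}\Big)\Big(\sum_\zeta\eta_{j\nu l}(\zeta)X^\zeta\Big)\in\Lambda[X_1,\dots,X_k].
\]
This product has degree less than $3b$ in each variable.
By Kronecker substitution and fast univariate multiplication \cite{GG}, it costs $\Os(3^ksa)$ operations.
Summing over the triples finishes the proof.
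\end{IEEEproof}

We solve these systems with the version of Wiedemann's algorithm due to Kaltofen and Saunders.

\begin{proposition}[\cite{Wie,KS}]\label{prop:ks}
Suppose that a matrix in $K^{M\times M}$ is given by a procedure which multiplies it by a vector.
With $O(M)$ calls to the procedure and $\Os(M^2)$ further operations, one can compute its rank and a uniformly random element of its kernel, up to statistical distance $O(M^2/|K|)$.
\end{proposition}

Smaller matrices are handled by padding with zero rows and columns.

\begin{proposition}\label{prop:block}
Assume \eqref{eq:tame}.
In $\Os(3^k\rho^5s^6a^2)$ operations, and with failure probability at most $1/(2B)$, we can compute the $\mu_i$ and a non-singular matrix $U$ whose $i$th row lies in $V_{\mu_i}$.
\end{proposition}
\begin{IEEEproof}
By Lemma~\ref{lem:minima}, each $\mu_i$ can be found by binary search in $[\sigma_i,\sigma_i+c]$, using $O(\log(c+1))$ rank computations.
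We then take as the $i$th row of $U$ a uniformly random element of $V_{\mu_i}$.
The $F$-span of the preceding $i-1$ rows meets $V_{\mu_i}$ in a proper $K$-subspace, so the new row lies in this span with probability at most $1/|K|$.
The total failure probability is $O(\rho M^2\log(c+1)/|K|)$.
Since $M\le\rho^4a$, this is at most $1/(2B)$ by the choice of $K$.

By Lemma~\ref{lem:hankel}, each of the $\Os(\rho)$ uses of Proposition~\ref{prop:ks} costs
\[
  \Os(M\cdot3^k\rho Ts^2a+M^2)=\Os(3^k\rho^4s^6a^2).
\]
Finally we rewrite the $\rho^2$ entries in the standard basis.
For one entry this is the product of a vector by a precomputed $a\times a$ matrix over $K[x]$, with degrees at most $H$, and it costs $\Os(a^2H)$.
\end{IEEEproof}

Even when this procedure fails, the entries of its output lie in $\WW_T\subseteq\OO_H$.

\subsection{Handling Large Weights}

In the recursion the weights may be far apart, and we do not want the size of a base case to depend on them.
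By \eqref{eq:minima}, a gap greater than $c$ already keeps the heavier components out of the lighter rows.
We may therefore shorten such gaps.

\begin{proposition}\label{prop:leaf}
For one block $Z$ and arbitrary $\sigma\in\ZZ^\rho$, an approximate basis can be computed with the cost and failure probability of Proposition~\ref{prop:block}.
\end{proposition}
\begin{IEEEproof}
Permute the components so that $\sigma$ is non-decreasing.
Define
\[
  \bar\sigma_1=0,\qquad\bar\sigma_{j+1}=\bar\sigma_j+\min\{\sigma_{j+1}-\sigma_j,\ c+1\},\qquad\delta_j=\sigma_j-\bar\sigma_j .
\]
Then $\bar\sigma$ satisfies \eqref{eq:tame}, and the $\delta_j$ are non-decreasing.
Apply Proposition~\ref{prop:block} with $\bar\sigma$ to obtain $U$ and the $\mu_i$, and put $\sigma'_i=\mu_i+\delta_i+e$.
Items 1 and 4 of Definition~\ref{def:basis} hold by construction.
Item 3 holds because
\[
  |\sigma'|=|\sigma|+\sum_i(\mu_i-\bar\sigma_i)+\rho e\le|\sigma|+c|Z|/a+\rho e .
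\]

For item 2, suppose $U_{ij}\ne0$.
We claim that $\delta_j\le\delta_i$.
This is clear for $j\le i$.
For $j>i$ we have $\bar\sigma_j\le\mu_i\le\bar\sigma_i+c$, so no gap between $i$ and $j$ was shortened, and $\delta_j=\delta_i$.
By \eqref{eq:WO}, $U_{ij}$ lies in $\OO_N$ for
\[
  N=\mu_i-\bar\sigma_j+e=\mu_i+\delta_j+e-\sigma_j\le\sigma'_i-\sigma_j ,
\]
as required.
\end{IEEEproof}

\subsection{Joining the Blocks}

Algorithm~\ref{alg:min} combines the blocks.
It never tries to recover the solutions that lie outside the row space of $U_1$.
The sum of the weights is all that we need to control, and its losses simply add.

\begin{algorithm}[t]
\caption{$\mathsf{Minimise}$: approximate module minimisation over $\OO$}\label{alg:min}
\begin{algorithmic}[1]
\Require A union $I$ of $J$ blocks, conditions $(E_P)_{P\in I}$, weights $\sigma\in\ZZ^\rho$.
\Ensure An approximate basis $(U,\sigma')$.
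\If{$J=1$}
  \State \Return the output of Proposition~\ref{prop:leaf}
\EndIf
\State Split $I$ into $I_1$ and $I_2$, made of $\lceil J/2\rceil$ and $\lfloor J/2\rfloor$ blocks
\State $(U_1,\sigma^{(1)})\gets\mathsf{Minimise}(I_1,(E_P)_{P\in I_1},\sigma)$
\State $E'_P\gets U_1E_P$ for all $P\in I_2$\label{line:res}
\State $(U_2,\sigma^{(2)})\gets\mathsf{Minimise}(I_2,(E'_P)_{P\in I_2},\sigma^{(1)})$
\State \Return $(U_2U_1,\sigma^{(2)})$\label{line:prod}
\end{algorithmic}
\end{algorithm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:min}]
There are $B$ base cases, so with probability at least $1/2$ they all succeed.
Assume that they do, and argue by induction on $J$.
The $E'_P$ are conditions, so the second recursive call is legitimate.
The product $U_2U_1$ is non-singular.
It annihilates $E_P$ for $P\in I_1$ because $U_1$ does, and for $P\in I_2$ because $U_2E'_P=0$.
Item 2 of Definition~\ref{def:basis} follows from
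\[
  (U_2)_{il}(U_1)_{lj}\in\OO_{\sigma^{(2)}_i-\sigma^{(1)}_l}\cdot\OO_{\sigma^{(1)}_l-\sigma_j}\subseteq\OO_{\sigma^{(2)}_i-\sigma_j}.
\]
The increments in item 3 add up, and so do the bounds in item 4.
The latter bounds hold in failed runs too.

Consider a call with $J>1$ blocks.
By Lemma~\ref{lem:arith}, Line~\ref{line:res} costs $\Os(\rho^2a(JH+Jas^2))$, including the products over $\Lambda$, and Line~\ref{line:prod} costs $\Os(\rho^3a^2JH)$.
Both are $\Os(\rho^4s^2a^2J)$.
The values of $J$ on one level of the recursion sum to at most $B$, and there are $O(\log(2B))$ levels.
The total is therefore dominated by the base cases, which cost $\Os(3^k\rho^5s^6a^2B)$.
Finally, $aB\le n+a$.
\end{IEEEproof}

\section{A Fast Guruswami--Sudan Decoder}\label{sec:gs}

Let $r\in K^n$ be the received word, scaled as in Lemma~\ref{lem:norm}, and let $\tau\ge0$ be an integer satisfying
\begin{equation}\label{eq:radius}
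  \tau<\Big(1-\frac{s+1}{2(\ell+1)}\Big)n-\frac{\ell m}{2s}-\frac{2kb(n+a)}{s}.
\end{equation}
This is the usual Guruswami--Sudan radius for multiplicity $s$ and list size $\ell$, with $2kb(n+a)$ in place of the genus.
In this section the components of vectors are indexed by $j=0,\dots,\ell$.

\subsection{Finding $Q$}

For each $j$ fix a non-zero function
\[
  h_j\in\LL((jm+g)\Pinf-jG),
\]
which exists because the divisor has degree $g$.
The $h_j$ are regular on $D$, and $h_jf^j\in\LL((jm+g)\Pinf)$ for all $f\in\LL(G)$.
We look for an interpolation polynomial of the form
\[
  Q(z)=\sum_{j=0}^\ell u_jh_jz^j,\qquad u=(u_0,\dots,u_\ell)\in\OO^\rho .
\]
For $0\le j\le\ell$ and $0\le l<s$ let
\[
  (E_{P_i})_{jl}=\binom jl\,r_i^{\,j-l}\,t^l\cdot h_j|_{P_i},
\]
understood as zero when $j<l$.
The rows of $E_{P_i}$ lie in $\prod_{l<s}t^l\Lambda$, which has dimension $c$.
So $E_{P_i}$ is a condition in the sense of Section~\ref{sec:min}.

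The next statement is the argument of \cite{GS} in our notation.

\begin{lemma}\label{lem:gs}
Let $u\in\OO^\rho$ be non-zero, and suppose that
\begin{equation}\label{eq:cert}
  uE_{P_i}=0\quad\text{for all }i,\qquad\text{and}\qquad\deg u_j+jm+g<s(n-\tau)\quad\text{for all }j.
\end{equation}
Then $Q\ne0$, and $Q(f)=0$ for every $f\in\LL(G)$ whose codeword is within distance $\tau$ of $r$.
\end{lemma}
\begin{IEEEproof}
Since all $h_j$ are non-zero, so is $Q$.
Write $Q(z)=\sum_lQ_{i,l}\,(z-r_i)^l$; the functions $Q_{i,l}$ are regular at $P_i$.
The $l$th entry of $uE_{P_i}$ is $t^l\cdot Q_{i,l}|_{P_i}$, so $Q_{i,l}$ vanishes to order at least $s-l$ at $P_i$.
Hence $Q(f)$ vanishes to order at least $s$ at each $P_i$ with $f(P_i)=r_i$, and there are at least $n-\tau$ such places.
On the other hand $Q(f)\in\OO$ has degree less than $s(n-\tau)$.
It must therefore be zero.
\end{IEEEproof}

\begin{proposition}\label{prop:Q}
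If \eqref{eq:radius} holds, a Las Vegas algorithm finds a non-zero $u$ satisfying \eqref{eq:cert} in an expected $\Os(3^k\ell^5s^6a(n+a))$ operations.
\end{proposition}
\begin{IEEEproof}
Run Algorithm~\ref{alg:min} on all blocks with the weights $\sigma_j=\lceil(jm+g)/a\rceil$, and suppose that it returns an approximate basis $(U,\sigma')$.
Let $\lambda$ be the least entry of $\sigma'$, and let $u$ be the corresponding row of $U$.
It is non-zero and annihilates all the $E_{P_i}$.
We have $a|\sigma|\le\rho(\ell m/2+g+a)$, so item 3 of Definition~\ref{def:basis} gives
\[
  a\lambda\le\frac{a|\sigma'|}{\rho}\le\frac{\ell m}2+g+a+\frac{cn}\rho+aBe .
\]
Now $aB\le n+a$, $g+a\le2(n+a)$ and $e+2\le2kb$.
Hence, by \eqref{eq:radius},
\[
  a\lambda\le\frac{\ell m}2+\frac{s(s+1)n}{2(\ell+1)}+2kb(n+a)<s(n-\tau).
\]
By item 2 of the definition, $\deg u_j+jm+g\le a(\lambda-\sigma_j)+a\sigma_j=a\lambda$ for all $j$.
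So \eqref{eq:cert} holds.

After any run we can test that $u\ne0$ and that \eqref{eq:cert} holds.
By Lemma~\ref{lem:arith} this fits in the stated cost, as does forming the $E_{P_i}$.
We repeat until the test passes, which takes at most two runs on average.
\end{IEEEproof}

\subsection{Root Finding}

We find the roots of $Q$ as power series at $\Pinf$, using the algorithm of Neiger, Rosenkilde and Schost.

\begin{proposition}[{\cite[Theorem 1.2]{NRS}}]\label{prop:nrs}
Let $R\in K[[\pi]][z]$ have degree $L\ge1$ and be non-zero modulo $\pi$, and let $\kappa\ge1$.
From $R\bmod\pi^\kappa$ one can compute, in an expected $\Os(L\kappa)$ operations, at most $L$ pairs $(\psi,\beta)\in K[\pi]\times\ZZ_{\ge0}$ with the following properties.
Each pair satisfies $R(\psi+\pi^\beta z)\equiv0\bmod\pi^\kappa$ in $K[[\pi]][z]$, and every root of $R$ in $K[[\pi]]$ lies in one of the sets $\psi+\pi^\beta K[[\pi]]$.
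\end{proposition}

As in \cite[Lemma 3.10]{HHM}, the leading coefficient of $R$ tells us that each pair carries enough precision.

\begin{proposition}\label{prop:roots}
Given a non-zero $u$ satisfying \eqref{eq:cert}, all codewords within distance $\tau$ of $r$ can be found in an expected $\Os(\ell^2s^2a(n+a))$ operations.
\end{proposition}
\begin{IEEEproof}
If $Q$ is constant in $z$, the list is empty by Lemma~\ref{lem:gs}.
Otherwise let $L\ge1$ be its degree.
Put $N=\lceil(m+2g)/a\rceil$, so that $\LL(G)\subseteq\OO_N$ by Lemma~\ref{lem:norm}.
Let $v$ denote the valuation at $\Pinf$.

The divisor $\operatorname{div}(h_j)+(jm+g)\Pinf-jG$ is effective of degree $g$, and $G$ has coefficient $m+2g$ at $\Pinf$.
Hence $2jg-g\le v(h_j)\le2jg$.
If $u_j\ne0$, then $g-sn<v(u_j)\le0$ by \eqref{eq:cert}.
So every non-zero coefficient $u_jh_j\pi^{-jaN}$ of $Q(\pi^{-aN}z)$ has valuation between $-sn-\ell aN$ and $\ell a$.
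Multiply $Q(\pi^{-aN}z)$ by the power of $\pi$ that makes the least of these valuations zero, and call the result $R$.
The non-zero coefficients of $R$ then have valuation at most $sn+\ell a(N+1)$.

Apply Proposition~\ref{prop:nrs} with $\kappa=sn+2\ell a(N+1)$.
For a returned pair $(\psi,\beta)$, the coefficient of $z^L$ in $R(\psi+\pi^\beta z)$ is $\pi^{\beta L}$ times the leading coefficient of $R$.
It vanishes modulo $\pi^\kappa$, so $\beta L\ge\ell a(N+1)$, and therefore $\beta\ge a(N+1)$.

Suppose that $f\in\LL(G)$ is a root of $Q$.
Then $\pi^{aN}f$ is a root of $R$ in $K[[\pi]]$, and it agrees with one of the $\psi$ modulo $\pi^{a(N+1)}$.
Item 2 of Lemma~\ref{lem:arith} recovers $f$ from this $\psi$.
We obtain in this way at most $\ell$ candidates in $\OO_N$.
We keep those which lie in $\LL(G)$ and whose codeword is within distance $\tau$ of $r$.
By Lemma~\ref{lem:gs} this gives the complete list.

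As for the cost, $\kappa=O(\ell(n+a))$.
Expanding the $u_j$ to relative precision $\kappa$ and forming $R$ takes $\Os(\ell^2a(n+a))$ operations by Lemma~\ref{lem:arith}, which also covers the cost of Proposition~\ref{prop:nrs}.
The subspace $\LL(G)$ has codimension at most $aN-m\le2a$ in $\OO_N$, so a precomputed matrix tests membership in $O(a(n+a))$ operations.
Recovering and evaluating one candidate takes $\Os(s^2a(n+a))$ operations.
\end{IEEEproof}

\subsection{Choosing the Parameters}\label{ssec:param}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil\sqrt{\log_2(2g)}\,\rceil$, and let $b$ be the least integer $\ge(2g)^{1/k}$ which is not divisible by $p$.
Then $2\le b\le3(2g)^{1/k}\le3\cdot2^k$, and so $2g\le a\le2\cdot3^kg$.
Put
\[
  \theta=\max\Big\{\sqrt{m/n},\ \frac\eps2\Big\},\qquad
  s=\Big\lceil\frac{8kb(n+a)}{\eps n}\Big\rceil,\qquad
  \ell=\Big\lceil\frac s\theta\Big\rceil .
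\]
Then $e\le s\le\ell$, so the assumptions of Section~\ref{sec:codes} hold.
From $s/\theta\le\ell\le s/\theta+1$ and $m\le\theta^2n$ we get
\[
  \frac{s+1}{2(\ell+1)}\le\frac\theta2+\frac1{2s},\qquad
  \frac{\ell m}{2s}\le\frac{\theta n}2+\frac n{2s}.
\]
The right-hand side of \eqref{eq:radius} is therefore at least
\[
  n-\theta n-\frac{3kb(n+a)}s\ \ge\ n-\sqrt{nm}-\frac{\eps n}2-\frac{3\eps n}8\ >\ n-\sqrt{nm}-\eps n .
\]
So we may take $\tau=\lfloor n-\sqrt{nm}-\eps n\rfloor$; if this is negative there is nothing to do.
Propositions~\ref{prop:Q} and~\ref{prop:roots} give the list for the extended code.
We undo the scaling of Lemma~\ref{lem:norm} and keep the words with entries in $\Fq$.

Since $g\le n$, we have $n+a=2^{O(k)}n$.
It follows that $s=2^{O(k)}\eps^{-1}$ and $\ell=2^{O(k)}\eps^{-2}$.
The expected cost $\Os(3^k\ell^5s^6a(n+a))$ is thus $\Os(\eps^{-16}2^{O(k)}ng)$.
\end{IEEEproof}

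The radius in Theorem~\ref{thm:main} has no genus penalty, so unique decoding is covered as well.

\begin{corollary}
Let $\delta>0$ be fixed.
Every AG code with $1\le g\le n$ and $d^\star\ge\delta n$ can be decoded up to half its designed distance in an expected $\Os(ng^{1+o(1)})$ operations, after precomputation.
\end{corollary}
\begin{IEEEproof}
We have $n-\sqrt{n(n-d^\star)}\ge d^\star/2+(d^\star)^2/(8n)$.
Take $\eps=\delta^2/8$ in Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{Comparison on the Garcia--Stichtenoth Tower}\label{sec:cmp}

Let $q=q_0^2$, and let $F_h=\Fq(x_1,\dots,x_h)$ be the $h$th field of the tower
\[
  x_{i+1}^{q_0}+x_{i+1}=\frac{x_i^{q_0}}{x_i^{q_0-1}+1}
\]
of Garcia and Stichtenoth \cite{GaSt}.
It has genus $g<q_0^h$, and it has $n=(q_0-1)q_0^h$ rational places lying over completely split places of $\Fq(x_1)$.
The function $x_1$ has degree $q_0^{h-1}$.
Up to a constant factor no non-constant function of $F_h$ has smaller degree, because $\gamma\ge n/(q+1)$.

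First fix $h\ge2$ and let $q_0$ grow, so that the codes have length about $q^{(h+1)/2}$.
The bound $\Os(n\gamma^{\omega-1})$ then has exponent
\[
  1+(\omega-1)\frac{h-1}{h+1}
\]
in $n$, and it ceases to be sub-quadratic at $h\ge\omega/(\omega-2)$.
Theorem~\ref{thm:main} gives the exponent $2-1/(h+1)+o(1)$.
This is below $2$ for every $h$, and it is the smaller of the two when $h>(\omega-1)/(\omega-2)$.
Table~\ref{tbl:cmp} shows some values.

Now fix $q$ and let $h$ grow.
These codes attain the Tsfasman--Vl\u{a}du\c{t}--Zink bound.
Theorem~\ref{thm:main} list decodes them in $n^{2+o(1)}$ operations, for any divisor $G$ with $0\le\deg G<n$ and with no loss in rate.

\begin{table}[t]
\centering
\begin{tabular}{l@{\hspace{2em}}cccccc}
\multicolumn{7}{c}{Exponent of $n$ for list decoding on $F_h$}\\
\toprule
Level $h$ & 2 & 3 & 4 & 7 & 10 & $h\to\infty$\\
\midrule
Module minimisation \cite{BRS,BN,HHM} & 1.457 & 1.686 & 1.823 & 2.029 & 2.123 & 2.372\\
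Theorem~\ref{thm:main} & 1.667 & 1.750 & 1.800 & 1.875 & 1.909 & 2\\
\bottomrule
\end{tabular}
\caption{The first row is evaluated at $\omega=2.372$ \cite{ADVXXZ}. Terms $o(1)$ are omitted.}
\label{tbl:cmp}
\end{table}

\section{Conclusion}\label{sec:concl}

Sub-quadratic decoding does not require a curve of small gonality or a curve with a convenient equation: a genus polynomially smaller than the length is enough.
The gain comes from minimising approximately over the coordinate ring of the curve, so that no dense matrix of the size of the gonality is ever inverted or multiplied by another.

Our result is asymptotic.
The factors in $s$ and $\ell$ are large, and we have neither optimised them nor implemented the algorithm.
Two questions remain open here.
One is whether Hermitian codes can be decoded in quasi-linear time.
The other is whether AG codes of linear genus can be decoded in sub-quadratic time.
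In that case our recursion has only a bounded number of blocks, so progress would need a faster solver for systems such as \eqref{eq:hankel}.

\appendices

\section{Power Series Arithmetic}\label{app:series}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:arith}]
Put $\xi=\pi^a=1/x$ and $n_i=\lceil\deg(y_i)/a\rceil$.
The valuations of the $\xi^{n_i}y_i$ at $\Pinf$ run through $0,\dots,a-1$.
These series therefore form a basis of $K[[\pi]]$ over $K[[\xi]]$, as do $1,\pi,\dots,\pi^{a-1}$.
Let $Y\in\mathrm{GL}_a(K[[\xi]])$ be the matrix which expresses the first basis in the second.

The degrees of the $y_i$ are distinct modulo $a$.
So $f=\sum_ip_i(x)y_i$ lies in $\OO_N$ if and only if each $p_i$ has degree at most $N-n_i$ in $x$.
In that case
\[
  \pi^{aN}f=\sum_i\bar p_i(\xi)\,\xi^{n_i}y_i,\qquad\text{where}\quad\bar p_i(\xi)=\xi^{N-n_i}p_i(1/\xi)
\]
is a polynomial of degree at most $N-n_i$.

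For item 1, multiply the vector $(\bar p_i)_i$ by $Y$ modulo $\xi^{N'}$.
This takes $a^2$ truncated products.

For item 2, multiply the coordinate vector of the given series by $Y^{-1}$ modulo $\xi^{N+1}$.
The function $f$ exists if and only if the $i$th entry of the result has degree at most $N-n_i$ for every $i$, and these entries are then the $\bar p_i$.

For item 3, expand $\pi^{aN}f$ and $\pi^{aN}f'$ modulo $\pi^{a(2N+1)}$, multiply the two series, and apply item 2 with $2N$ in place of $N$.

For item 4, note that $(x-x(P))^s|_P=0$.
For each $i$, a remainder tree \cite{GG} reduces $p_i$ modulo $(x-x(P))^s$ for all $n'$ places in $\Os(N+n's)$ operations; the moduli need not be distinct.
Each $f|_P$ is then a known $K$-linear combination of the $as$ stored elements $(x^\nu y_i)|_P$ with $\nu<s$.
Forming it costs $O(as^2)$ operations.
\end{IEEEproof}

\section{The Precomputed Data}\label{app:pre}

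Besides a description of $K$, the decoder uses the following data, none of which depends on the received word:
\begin{enumerate}
\item the scaling factors of Lemma~\ref{lem:norm} and the degrees of the $y_i$;
\item at each place $P$ of $D$, the expansions in $\Lambda$ of $x$, of the $w_i$, of the $h_j$, and of the $x^\nu y_i$ with $\nu<s$;
\item the coordinates of the $w^\alpha$, $\alpha\in\mathcal A$, in the standard basis;
\item the matrices $Y$ and $Y^{-1}$ to precision $O(BH)$ in $\xi$, which covers every use of Lemma~\ref{lem:arith};
\item the expansions of the $h_j$ at $\Pinf$ to relative precision $\kappa$, and a matrix whose kernel in $\OO_N$ is $\LL(G)$, with $\kappa$ and $N$ as in Proposition~\ref{prop:roots}.
\end{enumerate}
Their total size is within the running time bound of Proposition~\ref{prop:Q}.
They are obtained from bases of Riemann--Roch spaces, local expansions and linear algebra, together with the random choice in Lemma~\ref{lem:monomials}, whose success can be verified.
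Given a plane model of $F$ and the divisors $D$ and $G$, this takes expected time polynomial in the size of the input and in $1/\eps$, for instance with the methods of Hess \cite{Hess}.
We do not charge this one-time cost to the decoder.

\end{document}
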